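# Proof Compression via Superposition and Two Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static symmetry breaking adds to a CNF, for each of some chosen symmetries, a constraint saying that the symmetry does not make the assignment lexicographically smaller. Kołodziejczyk and Thapen showed that extended resolution can simulate this step for one symmetry, and left open whether it can do so for several, or even for two.

We show that two symmetries are already as hard as the general case: extended resolution p-simulates symmetry breaking with two symmetries if and only if it p-simulates the quantified propositional calculus $\mathsf G_1$. This holds even when the rest of the refutation is in plain resolution. The proof keeps many copies of a computation in *superposition* and uses a *guard* to read out the relevant ones. It also shows that finding a lexicographic local minimum of a string under two permutations is PLS-complete.

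## I. Introduction

Abbreviation and reasoning "without loss of generality" are two basic ways of shortening a proof. In propositional logic, the first is captured by extended resolution ($\mathsf{ER}$). The standard form of the second is *symmetry breaking* [7]. If $\omega_1,\dots,\omega_k$ are symmetries of a CNF, then its lexicographically least model $\sigma$, if there is one, satisfies

$$\sigma\le\omega_1\sigma,\quad\dots,\quad\sigma\le\omega_k\sigma. \tag{1}$$

These constraints may therefore be added before a refutation is attempted, and preprocessors for SAT solvers do exactly this [8].

Whether the second mechanism reduces to the first matters in practice, because the usual certificate format for SAT solvers, DRAT, is p-equivalent to $\mathsf{ER}$ [13]. Some forms of symmetry breaking can be expressed in DRAT [10], but no efficient general method is known. This led Bogaerts, Gocht, McCreesh and Nordström to introduce a new *dominance rule* [3].

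Kołodziejczyk and Thapen [14] showed that the resulting system simulates $\mathsf G_1$, the first level above $\mathsf{ER}$ in the hierarchy of quantified propositional calculi [15]. It is not known whether $\mathsf{ER}$ simulates $\mathsf G_1$, and it is plausible that it does not. However, the dominance rule does much more than add (1). They therefore isolated the system $\mathsf Q_k$, which adds (1) and then continues in $\mathsf{ER}$. They proved that $\mathsf{ER}$ simulates $\mathsf Q_1$, and left open whether it simulates $\mathsf Q_2$, or the system $\mathsf Q$ with no bound on $k$.

The closest later work that we know is by Scheder and Tantow [17]. They showed that finding a string satisfying (1) in a given orbit is complete for the class PLS of local search problems [12]. Their reduction uses a number of permutations that grows with the instance, and it concerns search problems rather than refutations.

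In this paper we show that the whole difficulty is present at $k=2$:

$$\mathsf{ER}\text{ p-simulates }\mathsf Q_2\iff\mathsf{ER}\text{ p-simulates }\mathsf Q\iff\mathsf{ER}\text{ p-simulates }\mathsf G_1 .$$

We also obtain PLS-completeness for two permutations. It follows that no polynomial-time procedure certifies the addition of (1) in DRAT, even for $k=2$, unless every PLS problem is solvable in polynomial time. Our answer is an equivalence and not an unconditional separation. Such a separation would give superpolynomial lower bounds for $\mathsf{ER}$.

The obstacle is that a permutation acts unconditionally. With many symmetries, each bit of a computation can have its own symmetry that flips it. With two, the bit must be addressed in some other way.

Our way around this loosely resembles an idea of Barrett, Guglielmi, Ralph and Straßburger [1]. They treat one derivation as a *superposition* of many instances that run in parallel, represent an atom and its negation by two *pseudo-dual* variables, and use *guards* to read out the instance that is wanted. We borrow this general picture and its terms, for assignments instead of derivations. Our formula holds many copies of a record of gate values. One symmetry flips a different bit in each of many copies at once, the other moves the copies around, and a guard says which copies count. No theorem of [1] is needed.

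Other ingredients are known. Alternating between two copies of a circuit, and repairing its gates in order of priority, are standard in PLS reductions [12], [16], and gate-by-gate repair by permutations appears in [17]. The passage from $\mathsf G_1$ to local search follows [14].

The paper is organized as follows.

- Section II defines the proof systems and states the results that we cite.
- Section III turns a $\mathsf G_1$ refutation into a local search that provably never stops.
- Section IV introduces superpositions of records and their guards.
- Section V states the main results.
- Section VI gives the simulation, in three phases.
- Section VII discusses what remains open.

The longer proofs are in the appendix.

## II. Proof systems with symmetry breaking

### A. Symmetries

**Definition 1.** A *CNF* $\Gamma$ is a finite set of clauses with an ordering $v_1,\dots,v_R$ of its variables. We identify an assignment $\sigma$ with the string $\sigma(v_1)\cdots\sigma(v_R)$, and compare strings lexicographically, with $0<1$.

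A *symmetry* of $\Gamma$ is a permutation $\omega$ of its literals that commutes with negation and maps $\Gamma$ onto itself. It acts on assignments by $(\omega\sigma)(\omega l)=\sigma(l)$, and so sends models to models.

**Definition 2.** Let $v'_\nu=\omega^{-1}v_\nu$. The *lex-leader constraint* $\mathrm{Lex}(\omega)$ has fresh variables $e_0,\dots,e_R$. It consists of the unit clause $e_0$ and, for $1\le\nu\le R$, the clauses

$$e_{\nu-1}\wedge v_\nu\to v'_\nu,\qquad e_{\nu-1}\wedge v_\nu\to e_\nu,\qquad e_{\nu-1}\wedge\neg v'_\nu\to e_\nu .$$

This is the encoding of [8]. An assignment $\sigma$ extends to a model of $\mathrm{Lex}(\omega)$ exactly when $\sigma\le\omega\sigma$. In that case we can let $e_\nu$ say that $\sigma$ and $\omega\sigma$ agree in their first $\nu$ places.

### B. Refutations

Resolution includes weakening. The system $\mathsf{ER}$ may also introduce a fresh variable, defined as a Boolean function of at most two earlier variables. The system $\mathsf G_1$ is the dag-like sequent calculus for quantified Boolean formulae with cuts restricted to $\Sigma^q_1$ formulae. A $\mathsf G_1$ refutation of $\Gamma$ is a proof of $\neg\Gamma$.

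One system *simulates* another if it has refutations of the same CNFs that are at most polynomially longer. It *p-simulates* the other if these can be computed in polynomial time from the given refutations.

**Definition 3.** A $\mathsf Q_k$ *refutation* of $\Gamma$ is a list of at most $k$ symmetries $\omega_i$ of $\Gamma$, followed by an $\mathsf{ER}$ refutation of $\Gamma\cup\bigcup_i\mathrm{Lex}(\omega_i)$. In $\mathsf Q$ there is no bound on $k$. In $\mathsf Q_k^{\mathrm{res}}$ the final refutation must be in resolution.

The choice among the usual encodings of (1) does not affect $\mathsf Q_k$, since $\mathsf{ER}$ can translate between them.

We use three published results about the bounded arithmetic theories $S^1_2$ and $T^1_2$. They are needed only for Propositions 5 and 9.

**Theorem 4.**

1. $T^1_2$ proves that no CNF with a $\mathsf G_1$ refutation is satisfiable. Moreover, $\mathsf G_1$ p-simulates every refutation system for which $T^1_2$ proves this [15].
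2. Suppose that $T^1_2\vdash\forall a\,\exists b\,\varphi(a,b)$, with $\varphi$ a polynomial-time predicate. Then there is a PLS problem such that $S^1_2$ proves its defining conditions, and proves that every local optimum for the instance $a$ yields such a $b$ [5], [2].
3. If $S^1_2$ proves the universal closure of a polynomial-time predicate, then $\mathsf{ER}$ proofs of its propositional translations can be constructed in polynomial time [6], [4].

**Proposition 5** ([14])**.** $\mathsf G_1$ p-simulates $\mathsf Q$.

## III. From quantified proofs to local search

We describe local search by clauses of bounded width, so that each condition can be checked by reading a few bits.

**Definition 6.** A *search scheme* over variables $x$ consists of the following.

- A number $m$ and sets $K\subseteq S\subseteq\{1,\dots,m\}$, with $K$ listed as $\kappa_1,\dots,\kappa_n$. A *record* is a string $w\in\{0,1\}^m$, and its *state* is $w|_S$. The *key* of a record or a state is its sequence of bits at $\kappa_1,\dots,\kappa_n$.
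- A set $\mathrm{Inv}(x,s)$ of clauses of width at most three, in $x$ and variables $s$ for a state.
- *Gate equations* $w_g=\gamma_g(x,s,w_1,\dots,w_{g-1})$ for $1\le g\le m$, where each $\gamma_g$ has at most three arguments.

We write $\mathrm{Next}(x,s,w)$ for the clauses of the gate equations and $\mathrm{next}(x,s)$ for their unique solution.

Fix values for $x$. The scheme is *closed* if the state of $\mathrm{next}(x,s)$ satisfies $\mathrm{Inv}$ for every $s$. A *sink* is a state $s$ that satisfies $\mathrm{Inv}$ and has $\mathrm{key}(\mathrm{next}(x,s))\ge\mathrm{key}(s)$.

**Construction 7.** Take an instance of a PLS minimisation problem, possibly depending on $x$. Let $y$ range over strings of a fixed length, consisting of a cost in binary followed by a candidate solution. Let the circuit $F(x,y)$ check that the solution is feasible and has that cost. Let the circuit $N(x,y)$ output

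- the initial solution with its cost, if $F(x,y)$ fails;
- $y$ itself, if $F(x,y)$ holds and the solution is locally optimal;
- the better neighbour with its cost, otherwise.

A state consists of $y$, which is its key, and a value for each gate of $F$. The clauses $\mathrm{Inv}$ say that these are the gate values of $F(x,y)$ and that the output is $1$. The gate equations compute $y'=N(x,y)$ and then the gates of $F(x,y')$, which together with $y'$ form the new state.

This scheme is closed, and the key of every sink contains a local optimum.

**Definition 8.** A *descent* for a CNF $\Delta(x)$ is a search scheme with two additional features. First, among its gates are

$$\lambda_{n+1}=0,\qquad\lambda_t=\mathrm{maj}(\neg w_{\kappa_t},\,s_{\kappa_t},\,\lambda_{t+1})\quad(1\le t\le n),$$

so that $\lambda_1$ expresses $\mathrm{key}(w)<\mathrm{key}(s)$. Second, it comes with resolution derivations

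- **(D1)** of every clause of $\mathrm{Inv}(x,w|_S)$ from $\Delta\cup\mathrm{Next}(x,s,w)$;
- **(D2)** of $\lambda_1$ from $\Delta\cup\mathrm{Inv}(x,s)\cup\mathrm{Next}(x,s,w)$.

A model of $\Delta$ would thus give a closed scheme without a sink, which is impossible.

**Proposition 9.** A descent for $\Delta$ can be computed in polynomial time from a $\mathsf G_1$ refutation of $\Delta$.

## IV. Superposition of records

### A. Two moves

To evaluate the gates of a scheme, we must be able to flip any bit of a record. The following example shows why the obvious method fails.

**Example 10.** Take one record $w$ and a pointer $t\in\mathbb Z_m$. Let one operation increment $t$, and let the other flip $w_t$. If these are to be permutations of variables, then the Boolean functions of $(w,t)$ represented by variables must be closed under both operations. But the orbit of the function $w_1$ contains $w_1\oplus[t\in E]$ for every $E\subseteq\mathbb Z_m$. A variable for $w_1$ would force us to have $2^m$ variables.

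We instead flip every bit at once, each in a different copy of the record.

**Definition 11.** Let $M=2m+3$. The *positions* are $\mathsf f$, $\mathsf u_0$, $\mathsf u_1$, and $\mathsf r_t$ for $t\in\mathbb Z_M$. The positions $\mathsf r_2,\mathsf r_4,\dots,\mathsf r_{2m}$ are the *flip sites*. A *superposition* places a record at every position. There are two *moves*.

- The move $\alpha$ exchanges the records at $\mathsf u_0$ and $\mathsf u_1$, and sends the record at $\mathsf r_t$ to $\mathsf r_{t+1}$ for every $t$.
- The move $\beta$ exchanges the records at $\mathsf f$ and $\mathsf u_0$, and those at $\mathsf u_1$ and $\mathsf r_0$. It also flips bit $g$ of the record at $\mathsf r_{2g}$, for every $1\le g\le m$.

We use the same letters for the underlying permutations of positions.

The key of the record at $\mathsf f$ will measure the progress of the search. Since $\beta$ moves this record, we keep a second record with the same key close by.

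### B. Guards

**Definition 12.** A *guard* is a tuple $q=(q_1,q_2,q_3,q_4)$ of distinct positions. We say that *token* $\tau$ is at $q_\tau$, and write $w^\tau$ for the record there. Tokens travel with their records, so a move $\omega$ takes $q$ to $\omega q=(\omega q_1,\dots,\omega q_4)$.

The tokens form two *banks*, $\{1,2\}$ and $\{3,4\}$. A guard is *regular* if one bank has a token at $\mathsf f$ and its other token at $\mathsf u_0$ or $\mathsf u_1$. This bank is then *active*, and the other is *passive*. We name the active tokens $A,A'$ and the passive tokens $B,B'$, in numerical order.

A *formation* is a regular guard whose passive tokens occupy $\{\mathsf r_{t-1},\mathsf r_t\}$ for some $t$.

At a regular guard, the move $\alpha$ is always *quiet*. The move $\beta$ is *quiet* if the active tokens occupy $\{\mathsf f,\mathsf u_0\}$ and no passive token is at a flip site.

Let $\mathcal N$ be the set of guards reachable from formations by quiet moves. Let $\mathcal Q$ be the set of guards reachable from formations by arbitrary moves.

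There are $O(m^4)$ guards, so these sets, and shortest paths in them, are computable in polynomial time.

**Definition 13.** The *tasks* are, in this order,

$$(B,1),\dots,(B,m),\ (B',1),\dots,(B',m),\ \mathrm{commit}.$$

A regular guard is *ready* for $(\tau,g)$ if its active tokens occupy $\{\mathsf f,\mathsf u_0\}$, the token $\tau$ is at $\mathsf r_{2g}$, and the other passive token is at $\mathsf r_{2g-1}$ or $\mathsf r_{2g+1}$.

It is *ready* for commit if its active tokens occupy $\{\mathsf f,\mathsf u_1\}$ and its passive tokens occupy $\{\mathsf u_0,\mathsf r_0\}$.

**Example 14.** The following sequence starts at a formation and makes two quiet moves. It then commits, which exchanges the roles of the banks.

| | token 1 | token 2 | token 3 | token 4 |
|---|---|---|---|---|
| formation | $\mathsf u_0$ | $\mathsf f$ | $\mathsf r_0$ | $\mathsf r_{-1}$ |
| after $\beta$ | $\mathsf f$ | $\mathsf u_0$ | $\mathsf u_1$ | $\mathsf r_{-1}$ |
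| after $\alpha$ (ready for commit) | $\mathsf f$ | $\mathsf u_1$ | $\mathsf u_0$ | $\mathsf r_0$ |
| after $\beta$ | $\mathsf u_0$ | $\mathsf r_0$ | $\mathsf f$ | $\mathsf u_1$ |

**Lemma 15.** From every guard in $\mathcal Q$, some sequence of moves leads into $\mathcal N$. For $q\in\mathcal N$, the following hold.

1. A quiet move stays in $\mathcal N$, keeps the active bank, and changes none of $w^1,\dots,w^4$.
2. For every task, some sequence of quiet moves leads from $q$ to a guard ready for it.
3. If $q$ is ready for $(\tau,g)$, then $\beta$ stays in $\mathcal N$ and keeps the active bank. It flips $w^\tau_g$ and no other bit of $w^1,\dots,w^4$.
4. If $q$ is ready for commit, then $\beta$ stays in $\mathcal N$, makes the other bank active, and changes none of $w^1,\dots,w^4$.

For $q\in\mathcal N$ and a task $j$, let $d_j(q)$ be the least number of quiet moves leading to a guard ready for $j$. If $d_j(q)>0$, the *move prescribed by $j$ at $q$* is the first move of a fixed shortest such sequence. If $d_j(q)=0$, it is $\beta$.

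## V. The strength of two symmetries

We can now state the main theorem.

**Theorem 16.** From a $\mathsf G_1$ refutation of a CNF $\Delta$, one can compute in polynomial time

1. a CNF $\Gamma$, together with an $\mathsf{ER}$ derivation of its clauses from $\Delta$;
2. two symmetries $\alpha,\beta$ of $\Gamma$, which map variables to variables, with $\beta$ an involution;
3. a resolution refutation of $\Gamma\cup\mathrm{Lex}(\alpha)\cup\mathrm{Lex}(\beta)$.

**Corollary 17.** If $\mathsf{ER}$ p-simulates one of $\mathsf Q_2^{\mathrm{res}}$, $\mathsf Q_2$, $\mathsf Q$ and $\mathsf G_1$, then it p-simulates all four. The same holds for simulation.

The construction also determines the complexity of the associated search problem.

**Theorem 18.** The following problem is PLS-complete. Given a bit string $\sigma_0$ and two permutations $\alpha,\beta$ of its places, find $\rho\in\langle\alpha,\beta\rangle$ such that $\sigma=\rho\sigma_0$ satisfies $\sigma\le\alpha\sigma$ and $\sigma\le\beta\sigma$.

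**Corollary 19.** Suppose that a polynomial-time algorithm, given a CNF $\Gamma$ and two symmetries $\alpha,\beta$, outputs a DRAT derivation from $\Gamma$ of a CNF containing $\Gamma\cup\mathrm{Lex}(\alpha)\cup\mathrm{Lex}(\beta)$. Then every PLS problem is solvable in polynomial time.

## VI. Simulating local search

Fix a search scheme. In the first phase we build a formula whose models are guarded superpositions, and on which the two moves act as symmetries. In the second we order its variables so that every model satisfying (1) contains a sink. In the third we carry out this argument in resolution.

### A. Phase I: Superposition

**Definition 20.** A *test* is a set of at most seven arguments, chosen from $x$ and the bits $w^\tau_g$, together with a Boolean function of these arguments.

For a regular guard $q$, the *conditions* $C_1,\dots,C_L$ are the clauses of $\mathrm{Inv}(x,w^A|_S)$ and the clauses expressing $w^A_g\leftrightarrow w^{A'}_g$ for $g\in K$. For each task we define

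$$W_{(\tau,g)}=\big[\,w^\tau_g\ne\gamma_g(x,w^A|_S,w^\tau)\,\big],\qquad W_{\mathrm{commit}}=1 .$$

A *block index* is a pair $b=(i,j)$, where $i\in\{1,\dots,L,*\}$ and $j$ is a task. Block indices are ordered lexicographically, with $*$ last. The *test of $b$ at $q$* is

$$h_{b,q}=\begin{cases}\neg C_i\wedge W_j&\text{if }i\ne *,\\ W_j&\text{if }i=*.\end{cases}$$

It has at most seven arguments, and it depends on $q$ only through the choice of active bank.

**Construction 21.** The CNF $\Sigma$ has the variables $x$ and the following further variables:

- $c_q$ for each $q\in\mathcal Q$, saying that the guard is $q$;
- a pseudo-dual pair $p[\pi,g,0]$, $p[\pi,g,1]$ for each position $\pi$ and bit $g$, giving the value of that bit in the record at $\pi$;
- $z[b,q,h]$ for each block index $b$, each $q\in\mathcal Q$ and each test $h$.

For an assignment $a$ to the arguments of a test, let $[a]_q$ be the conjunction of the following literals: $p[q_\tau,g,a(w^\tau_g)]$ for each argument $w^\tau_g$, and the literal made true by $a$ for each argument in $x$. The clauses of $\Sigma$ are:

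- **(S1)** $\bigvee_{q\in\mathcal Q}c_q$, and $\neg c_q\vee\neg c_{q'}$ for $q\ne q'$;
- **(S2)** $p[\pi,g,0]\vee p[\pi,g,1]$ and $\neg p[\pi,g,0]\vee\neg p[\pi,g,1]$;
- **(S3)** $z[b,q,h]\to c_q$, together with $c_q\wedge[a]_q\to z[b,q,h]$ whenever $h(a)=1$, and $c_q\wedge[a]_q\to\neg z[b,q,h]$ whenever $h(a)=0$.

The formula $\Sigma$ has polynomial size. Its models correspond bijectively to triples consisting of values for $x$, a superposition, and a guard in $\mathcal Q$. The variable $z[b,q,h]$ is true exactly when the guard is $q$ and the test $h$ is true.

**Lemma 22.** Each move $\omega\in\{\alpha,\beta\}$ induces a symmetry of $\Sigma$ that maps variables to variables and fixes $x$. On models, it applies $\omega$ to the superposition and the guard. The symmetry induced by $\beta$ is an involution.

**Lemma 23.** The variables of $\Sigma$ other than $x$ can be introduced by extension so that all clauses of $\Sigma$ have $\mathsf{ER}$ derivations, computable in polynomial time.

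### B. Phase II: The order

Symmetries need not respect the order of the variables. We can therefore use the order to steer the search.

**Construction 24.** For a block index $b=(i,j)$, the *block* $b$ lists the variables $z[b,q,h_{b,q}]$ for $q\in\mathcal N$, by decreasing $d_j(q)$. The variables of $\Sigma$ are ordered as follows, with ties broken arbitrarily.

1. The *recovery block*: the $c_q$ for $q\in\mathcal Q\setminus\mathcal N$, by decreasing number of moves needed to reach $\mathcal N$.
2. The blocks $(i,j)$ with $i\ne*$, in order.
3. The *key block*: $p[\mathsf f,\kappa_1,1],\dots,p[\mathsf f,\kappa_n,1]$.
4. The blocks $(*,j)$, in order.
5. All remaining variables.

In a model with guard $q\in\mathcal N$, the block $b$ is zero if its test is false. Otherwise it has a single $1$, at the place of $q$. A move towards readiness for $j$ shifts this $1$ to the right.

Part 4 thus computes the next record in both passive tokens and then commits, which decreases the key in part 3. Part 2 runs the same procedure, with priority over the key, when the active records violate a condition. Parts 1 and 2 are needed because a symmetric formula also has models that this procedure would never produce.

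**Lemma 25.** Let $\sigma$ be a model of $\Sigma$, and suppose that the scheme is closed for its values of $x$. If $\sigma\le\alpha\sigma$ and $\sigma\le\beta\sigma$, then the guard of $\sigma$ is in $\mathcal N$ and $w^A|_S$ is a sink.

### C. Phase III: The refutation

The proof of Lemma 25 has polynomially many cases. Each consists of local deductions and at most one pass along a lex-leader constraint. This gives the following.

**Lemma 26.** If the scheme is a descent for $\Delta$, then a resolution refutation of $\Delta\cup\Sigma\cup\mathrm{Lex}(\alpha)\cup\mathrm{Lex}(\beta)$ can be computed in polynomial time.

### D. Assembling the phases

*Proof of Theorem 16.* Compute a descent for $\Delta$ by Proposition 9. Let $\Gamma=\Delta\cup\Sigma$, ordered as in Construction 24. Item 1 follows from Lemma 23. Item 2 follows from Lemma 22, since the symmetries fix every variable of $\Delta$. Item 3 is Lemma 26. ∎

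*Proof of Corollary 17.* Each of $\mathsf G_1,\mathsf Q,\mathsf Q_2,\mathsf Q_2^{\mathrm{res}}$ p-simulates the next, by Proposition 5 and the definitions. It remains to assume that $\mathsf{ER}$ (p-)simulates $\mathsf Q_2^{\mathrm{res}}$ and to consider a $\mathsf G_1$ refutation of $\Delta$. Theorem 16 gives a $\mathsf Q_2^{\mathrm{res}}$ refutation of $\Gamma$, and the assumption turns it into an $\mathsf{ER}$ refutation of $\Gamma$. Prefixing the derivation of $\Gamma$ from $\Delta$ gives an $\mathsf{ER}$ refutation of $\Delta$. ∎

*Proof of Theorem 18.* The problem is in PLS: the feasible solutions are the elements of $\langle\alpha,\beta\rangle$, membership in which is decidable in polynomial time [9], and the cost of $\rho$ is $\rho\sigma_0$.

For hardness, apply Construction 7 to a PLS instance, with no variables $x$, and form $\Sigma$. Let $\sigma_0$ be the model with all records zero and any guard in $\mathcal Q$. Every string in its orbit is a model of $\Sigma$. By Lemma 25, a solution of the problem contains a sink, and hence a local optimum of the instance. ∎

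*Proof of Corollary 19.* Take $\Sigma$ and $\sigma_0$ as in the previous proof, and compute the DRAT derivation. We carry a model along it, giving new variables the value $0$. A deletion needs no change. If an added clause is false, then flipping its pivot literal gives a model of the enlarged formula [11]. We obtain in polynomial time a model of $\Sigma\cup\mathrm{Lex}(\alpha)\cup\mathrm{Lex}(\beta)$, and Lemma 25 yields a local optimum. ∎

## VII. What does a second symmetry add?

Together with [14], our results locate the threshold exactly. One symmetry adds nothing to $\mathsf{ER}$. Two symmetries add something if and only if $\mathsf G_1$ does. So the strength of the dominance rule is not just a by-product of its generality: any format that efficiently certifies resolution after two lex-leader constraints must efficiently refute the formulae of Theorem 16.

The formulae themselves are artificial, and the result does not exclude short DRAT certificates for the groups that are common in applications. Our two symmetries do not commute, and we rely on being able to choose the order of the variables. It would be interesting to know for which classes of groups some efficiently computable choice of generators and order keeps symmetry breaking within $\mathsf{ER}$.

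## Appendix

### A. Proofs for Sections II and III

*Proof of Proposition 5.* By Theorem 4(1), it suffices to prove the soundness of $\mathsf Q$ in $T^1_2$. This theory has the least number principle for polynomial-time predicates. So it proves that a satisfiable $\Gamma$ has a least model $\sigma$.

For each listed symmetry $\omega$, the assignment $\omega\sigma$ is also a model, and hence $\sigma\le\omega\sigma$. Extend $\sigma$ to the lex-leader constraints as described after Definition 2. This contradicts the soundness of $\mathsf{ER}$, which is provable already in $S^1_2$. ∎

*Proof of Proposition 9.* For $a=(\Pi,\Delta,x)$, let $\varphi(a)$ say that $\Pi$ is not a $\mathsf G_1$ refutation of $\Delta$ or that $x$ does not satisfy $\Delta$. By Theorem 4(1), $T^1_2\vdash\forall a\,\varphi(a)$. Apply Theorem 4(2), with a dummy existential quantifier, and define $F$ and $N$ from the resulting PLS problem as in Construction 7. Then $S^1_2$ proves

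$$F(a,N(a,y))\qquad\text{and}\qquad F(a,y)\to N(a,y)<y\ \vee\ \varphi(a).$$

Translate these statements by Theorem 4(3), and substitute the bits of the given $\Pi$ and $\Delta$. The circuit that checks $\Pi$ now has constant inputs and can be evaluated. The statement that $x$ satisfies $\Delta$ has a short derivation from the clauses of $\Delta$. We obtain two $\mathsf{ER}$ derivations from $\Delta$ and the definitions of the circuits' gates:

- one of $F(x,N(x,y))$;
- one of $N(x,y)<y$, using the further premise $F(x,y)$.

Take the scheme of Construction 7 for these circuits, and add the gates $\lambda_t$. By induction along the bits, $\mathsf{ER}$ derives $\lambda_1$ from the translation of $N(x,y)<y$. Finally, append all extension variables of both derivations as further gates. Each is a function of at most two variables among $x$, $s$ and the earlier gates, so this is still a search scheme.

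The extension axioms now belong to $\mathrm{Next}$, so both derivations are in resolution. The second is (D2). The first derives the output clause of $\mathrm{Inv}(x,w|_S)$, whose other clauses are gate equations. This gives (D1). ∎

### B. Proofs for Section IV

*Proof of Lemma 15.* Both moves permute the finite set of guards. Every move can therefore be undone by repeating it, and every guard in $\mathcal Q$ leads back to a formation.

(1) The move $\alpha$ fixes $\mathsf f$, preserves $\{\mathsf u_0,\mathsf u_1\}$ and flips nothing. A quiet $\beta$ exchanges the two active tokens, and no token is at a flip site.

(2) A quiet $\alpha$ is undone by further applications of $\alpha$. After a quiet $\beta$, a second $\beta$ is also quiet and undoes the first. So quiet moves lead from $q$ to a formation.

Since $M$ is odd, repeating $\alpha$ in a formation produces every combination of a position $\mathsf u_0$ or $\mathsf u_1$ for the active token not at $\mathsf f$ with a rotation of the passive pair. In particular, we reach a guard ready for $(\tau,g)$. We also reach a formation with active tokens at $\{\mathsf f,\mathsf u_0\}$ and passive tokens at $\{\mathsf r_{-1},\mathsf r_0\}$. Neither $\mathsf r_0$ nor $\mathsf r_{-1}=\mathsf r_{2m+2}$ is a flip site. As in Example 14, the quiet moves $\beta,\alpha$ then lead to a guard ready for commit.

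(3) The positions $\mathsf r_{2g\pm1}$ are not flip sites and differ from $\mathsf r_0$. So $\beta$ leaves both passive tokens in place, exchanges the active tokens, and flips only $w^\tau_g$ in the four records. The result is a formation.

(4) No token is at a flip site. The move takes the passive tokens to $\{\mathsf f,\mathsf u_1\}$ and the active tokens to $\{\mathsf u_0,\mathsf r_0\}$. The result is ready for commit, with the banks exchanged. Every guard ready for commit is in $\mathcal N$, by the first three rows of Example 14 with the tokens suitably renamed. ∎

### C. Proofs for Section VI

*Proof of Lemma 22.* Let $\varepsilon(\pi,g)=1$ if $\omega=\beta$ and $\pi=\mathsf r_{2g}$, and let $\varepsilon(\pi,g)=0$ otherwise. For a guard $q$, let $\delta_q$ give the value $\varepsilon(q_\tau,g)$ to each argument $w^\tau_g$, and the value $0$ to each argument in $x$. For a test $h$, let $h^q$ be the test with the same arguments and with $h^q(a\oplus\delta_q)=h(a)$. The symmetry fixes $x$ and maps

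$$c_q\mapsto c_{\omega q},\qquad p[\pi,g,t]\mapsto p[\omega\pi,g,t\oplus\varepsilon(\pi,g)],\qquad z[b,q,h]\mapsto z[b,\omega q,h^q].$$

This is a permutation of the variables, and it preserves (S1) and (S2). It sends $[a]_q$ to $[a\oplus\delta_q]_{\omega q}$. Hence it sends the clauses (S3) for $z[b,q,h]$ onto those for $z[b,\omega q,h^q]$.

The action on models can be read off from the images of the variables $c$ and $p$. For $\omega=\beta$, the permutation of positions is an involution that fixes each flip site, so applying the symmetry twice gives the identity. ∎

*Proof of Lemma 23.* Fix $q_0\in\mathcal Q$. Define $c_{q_0}$ and all $p[\pi,g,0]$ to be $1$. Define the other $c_q$, all $p[\pi,g,1]$, and all $z[b,q,h]$ with $q\ne q_0$ to be $0$. Define $z[b,q_0,h]$ to be $h$ with every record bit set to $0$, which is a function of at most seven variables of $x$.

The long clause of (S1) is a weakening of $c_{q_0}$. Every other clause of $\Sigma$ follows from boundedly many of these definitions. ∎

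*Proof of Lemma 25.* Let $q$ be the guard of $\sigma$. If $q\notin\mathcal N$, let $\omega$ be the first move of a shortest sequence leading into $\mathcal N$. The single $1$ in the recovery block then moves to the right or disappears, so $\omega\sigma<\sigma$. Hence $q\in\mathcal N$.

Let $b=(i,j)$ be the first block index whose test is true. It exists because the test of $(*,\mathrm{commit})$ is constantly true. Since the earlier tests are false, we have:

- **(E1)** $C_{i'}$ holds for every $i'<i$, because the test of $(i',\mathrm{commit})$ is $\neg C_{i'}$. If $i=*$, this covers all conditions.
- **(E2)** $W_{j'}$ is false for every $j'<j$. This follows from the test of $(i,j')$, using, if $i\ne*$, that $C_i$ is false.

Let $\omega$ be the move prescribed by $j$ at $q$. By Lemma 15, $\omega q\in\mathcal N$, so the recovery block is zero in both $\sigma$ and $\omega\sigma$.

If $i=*$, the key block precedes $b$. We note that a move which keeps the active bank and its records then leaves the key block unchanged. Indeed, the token at $\mathsf f$ is active before and after the move, and the two active records have equal keys by (E1).

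*Case 1: $d_j(q)>0$.* The move is quiet, so every block's test keeps its truth value. Everything before block $b$ is unchanged. In block $b$ the single $1$ moves to the right, since $d_j(\omega q)<d_j(q)$. So $\omega\sigma<\sigma$, a contradiction.

*Case 2: $d_j(q)=0$ and $j=(\tau,g)$.* The move keeps the active bank and flips only $w^\tau_g$ in the four records. This bit does not occur in any condition, in any $W_{j'}$ with $j'<j$, or among the arguments of $\gamma_g$. So (E1) and (E2) remain true, and $W_j$ becomes false. Everything before block $b$ is unchanged, and block $b$ becomes zero. Again $\omega\sigma<\sigma$.

*Case 3: $d_j(q)=0$ and $j=\mathrm{commit}$.* Let $s=w^A|_S$. By (E2), both passive records equal $\mathrm{next}(x,s)$. So they have equal keys and, as the scheme is closed, their states satisfy $\mathrm{Inv}$. The move makes them active. Hence all conditions hold in $\omega\sigma$, and every block $(i',j')$ with $i'\ne*$ is zero in $\omega\sigma$.

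If $i\ne*$, this gives $\omega\sigma<\sigma$. So $i=*$, and by (E1) the state $s$ satisfies $\mathrm{Inv}$. Both strings are zero before the key block. In that block, $\sigma$ has $\mathrm{key}(s)$ and $\omega\sigma$ has $\mathrm{key}(\mathrm{next}(x,s))$. Since $\sigma\le\omega\sigma$, the state $s$ is a sink. ∎

*Proof of Lemma 26.* We use two standard properties of resolution.

- A clause that follows from boundedly many clauses of bounded width has a derivation from them of bounded size. We call this a *local step*.
- A refutation that uses some literals as assumptions can be turned, with polynomial overhead, into a derivation of the clause of their negations.

For each $q\in\mathcal Q$ we refute the assumption $c_q$. Resolving the resulting unit clauses with (S1) then completes the proof.

Fix $q$ and assume $c_q$. We identify $w^\tau_g$ with the variable $p[q_\tau,g,1]$. By (S1) and (S3), we derive $\neg c_{q'}$ and $\neg z[b,q',h]$ for all $q'\ne q$. By (S2) and (S3), local steps show that $z[b,q,h]$ is equivalent to $h$.

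Consider the variables $v_\nu$ and $v'_\nu$ compared by $\mathrm{Lex}(\omega)$. By the formulae in the proof of Lemma 22, they are as follows.

- In the recovery block, $v_\nu$ is derivably $0$ except at the place of $q$, and $v'_\nu$ is derivably $0$ except at the place of $\omega q$. At these places they are $c_q$.
- In a block $b$, the same variables are derivably $0$. At the place of $q$, the variable $v_\nu$ is equivalent to $h_{b,q}$. At the place of $\omega q$, the variable $v'_\nu$ is equivalent to $h_{b,\omega q}$ evaluated after the move, which is a function of at most seven current bits.
- In the key block, $v_\nu$ and $v'_\nu$ are corresponding key bits of the records at $\mathsf f$ and $\omega^{-1}\mathsf f$.

From $e_{\nu-1}$ and $v_\nu\leftrightarrow v'_\nu$, a local step gives $e_\nu$. From $e_{\nu-1}$, $v_\nu$ and $\neg v'_\nu$, a local step gives the empty clause. So once we have derived that the two strings agree up to a place where they read $1$ and $0$, one *pass* along $\mathrm{Lex}(\omega)$ gives a contradiction.

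If $q\notin\mathcal N$, a pass through the recovery block, with $\omega$ chosen as in Lemma 25, refutes $c_q$.

Now let $q\in\mathcal N$. For each block index $b=(i,j)$ in order, we derive the clauses saying that $h_{b,q}$ is false. To do so, we assume in turn each of the at most $2^7$ assignments to its arguments that make it true, and refute it. Under such an assumption, the clauses expressing (E1) and (E2) follow by local steps from the clauses derived for earlier blocks. Let $\omega$ be the move prescribed by $j$ at $q$. Which case of Lemma 25 applies depends only on $q$ and $j$.

In Cases 1 and 2, each earlier test is false both before and after the move, by a local step from one condition in (E1) or one gate equation in (E2). If $i=*$, the equality of the key bits at $\mathsf f$ and $\omega^{-1}\mathsf f$ is trivial or is part of (E1). At the place of $q$ in block $b$, the strings read $1$ and $0$, and they are both zero at the earlier places of that block. A pass gives a contradiction.

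In Case 3, (E2) supplies $\mathrm{Next}(x,w^A|_S,w^\tau)$ for both passive tokens $\tau$. We derive $w^B_g\leftrightarrow w^{B'}_g$ for $g=1,\dots,m$ in order, by local steps. A renamed copy of (D1) derives $\mathrm{Inv}(x,w^B|_S)$. These clauses include all the conditions of the guard $\beta q$. So local steps show that every block $(i',j')$ with $i'\ne*$ is zero after the move. If $i\ne*$, a pass gives a contradiction.

If $i=*$, a pass derives the variable $e_\nu$ just before the key block. Let $\tau$ be the passive token at $\mathsf u_0$. By (E1) we have $\mathrm{Inv}(x,w^A|_S)$, so a renamed copy of (D2) derives the gate $\lambda_1$ of $w^\tau$. Also by (E1), the key at $\mathsf f$ equals that of $w^A$.

Suppose that we have derived $e_{\nu+t-1}$ and $\lambda_t$. The lex-leader constraint gives $w^A_{\kappa_t}\le w^\tau_{\kappa_t}$. The gate equation for $\lambda_t$ then forces these two bits to be equal and $\lambda_{t+1}$ to be true. So local steps give $e_{\nu+t}$ and $\lambda_{t+1}$. After $n$ rounds we obtain $\lambda_{n+1}$, contradicting its gate equation.

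This completes the step for $b$. The last test is constantly true, so the last step refutes $c_q$ itself.

There are polynomially many choices of a guard, a block index and an assignment to a test. Each needs polynomially many local steps, one pass, and at most one copy of each of (D1) and (D2). All of these can be written down in polynomial time. ∎
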